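\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\HH{\mathbb H}
\def\Wcal{\mathcal W}
\def\Rcal{\mathcal R}
\def\Scal{\mathcal S}
\def\Gcal{\mathcal G}
\def\bdy{\partial}
\def\GL{\operatorname{GL}}
\def\SOL{\operatorname{Sol}}
\def\NIL{\operatorname{Nil}}
\def\SLt{\widetilde{\operatorname{SL}}_2}
\def\vol{\operatorname{vol}}

\title[Combinatorial Characterizations of Linear Size]{Combinatorial Characterizations of Linear Size for Sol and Other Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
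Closed $\SOL$ 3-manifolds can be characterized by finitely many local models in such a way that each one has a modeled triangulation within a constant factor of the size of its minimal triangulation. The same holds for $\NIL$, $S^3$, $\mathbb E^3$ and $S^2\times\RR$. For orientable manifolds with the other three Thurston geometries we give characterizations whose size is linear, or nearly linear, in geometric data.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{local model} is a triangulated 3-ball with a chosen interior vertex, its center. A triangulation is \emph{modeled} on a set of local models if each vertex is the center of a copy of one of them. Following Cooper, Mavrakis and Patel \cite{CMP1}, a family of closed 3-manifolds is \emph{locally combinatorially defined (LCD)} if its members are exactly the manifolds with a triangulation modeled on some fixed finite set. They show that these are the families defined by immersion into a compact branched manifold, and they announce that each Thurston geometry gives such a family. The case of $\SOL$ is the subject of \cite{CMP2}.

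\begin{theorem}[{\cite[Theorem 1.2]{CMP2}}]\label{old}
The closed $\SOL$ manifolds form an LCD family, and so do the $\SOL$ torus bundles.
\end{theorem}

A modeled triangulation is a certificate for the geometry that can be checked one vertex at a time. This paper asks how large the certificate must be. Let $\Delta(M)$ be the least number of tetrahedra from which $M$ can be made by pairing faces.

\begin{definition}
A family is \emph{LCD with size $O(f)$} if it is defined by a finite set of local models for which every member $M$ has a modeled triangulation with at most $Cf(M)$ tetrahedra, where $C$ is independent of $M$. It is \emph{linearly LCD} if this holds with $f=\Delta$.
\end{definition}

No triangulation has fewer than $\Delta(M)$ tetrahedra. Hence the following strengthening of Theorem \ref{old} is optimal for every manifold, up to the constant.

\begin{theorem}\label{mainsol}
(a) The closed $\SOL$ manifolds are linearly LCD.\\
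(b) The $\SOL$ torus bundles are linearly LCD.
\end{theorem}

The immersions built in \cite{CMP2} realize the $a$-th power of a Dehn twist with a cover of degree about $4^a$, so their size can be exponential in $\Delta$. A better choice of immersions does not give a linear bound. By Proposition \ref{scalar}, there are bundles with $\Delta=O(n)$ for which every immersion into the branched manifold used there for bundles has size at least $cn^2/\log n$.

The question also makes sense for the other geometries. Write $\|\beta/\alpha\|$ for the sum of the terms of the continued fraction of $|\beta/\alpha|$, with $\|1/0\|=0$. An orientable Seifert manifold is described by a closed surface $F$ and unnormalized invariants $\beta_i/\alpha_i$ with $\alpha_i\ge1$. Set
$$\kappa(M)=2+b_1(F;\ZZ/2)+\sum_i\bigl(1+\|\beta_i/\alpha_i\|\bigr),$$
minimized over such descriptions. For a closed orientable hyperbolic manifold, use a fixed Margulis constant, and let $(\alpha_i,\beta_i)$ be the meridian of the $i$-th Margulis tube in a basis of shortest curves on its boundary. Set
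$$\kappa(M)=\vol(M)+\sum_i\|\beta_i/\alpha_i\|.$$
In both cases $\kappa$ measures the size of the usual triangulation that uses layered solid tori. For Seifert manifolds with boundary, other than the solid torus, Jackson \cite{Jackson} showed that the corresponding quantity is comparable to $\Delta$.

\begin{theorem}\label{mainall}
(a) For each of $\NIL$, $S^3$, $\mathbb E^3$ and $S^2\times\RR$, the closed manifolds with that geometry are linearly LCD.\\
(b) The closed orientable hyperbolic 3-manifolds are LCD with size $O(\kappa)$. So are the closed orientable Seifert manifolds with hyperbolic base orbifold.\\
(c) For each of $\HH^2\times\RR$ and $\SLt$, the closed orientable manifolds with that geometry are LCD with size $O(\kappa\log^2\kappa)$.
\end{theorem}

Thus the optimal size is attained for all five geometries with virtually solvable fundamental groups. No lower bound matching (b) or (c) is proved here. The inequality $\vol(M)\le C\Delta(M)$ does make (b) optimal for hyperbolic manifolds without a thin part.

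Theorem \ref{mainsol} uses the branched torus bundles of \cite{CMP2} with new edge labels. These unwrap the fiber in one direction only and record the number of twists in binary, as in the familiar distortion of the Baumslag--Solitar group $BS(1,2)$. The main tool for Theorem \ref{mainall} is Theorem \ref{wirethm}. At linear cost, local rules can force a chain of cells to be an arc rather than a circle, and can run a computation along it. The lower bounds for $\Delta$ come from Lackenby and Purcell \cite{LP} and from Cha \cite{Cha}.

Sections \ref{rulesec} and \ref{blocksec} describe two ways to specify local models. Section \ref{solsec} proves Theorem \ref{mainsol}. Section \ref{wiresec} treats computations along arcs, Section \ref{negsec} shows that negative curvature can be checked locally, and Section \ref{mainsec} proves Theorem \ref{mainall}.

\section{Local Rules}\label{rulesec}

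Manifolds are compact, and closed 3-manifolds are connected. We use freely that in dimension 3 the PL structure is unique and that a triangulation of the boundary extends. The letters $c$ and $C$ denote positive constants that are independent of the manifold and may change from line to line.

\begin{definition}
A \emph{cellulation} $K$ of a manifold is a finite regular cell decomposition with a label on each cell. Its \emph{size} $|K|$ is the number of top-dimensional cells. The \emph{neighborhood} of a cell is the labeled poset of cells that contain it or are contained in it. A \emph{rule} is a finite list of neighborhoods, and $K$ \emph{obeys} the rule if all of its neighborhoods are on the list.
\end{definition}

If neighborhoods have bounded size, the cells can be colored with boundedly many colors so that the cells in each neighborhood have distinct colors; compare \cite[Section 4]{CMP1}. A label can then refer to the faces of its cell by color, and so can record any bounded amount of structure on the closed cell. We therefore describe a rule by giving finitely many kinds of 3-cell with extra structure, and finitely many ways in which these may fit around a cell. For example, a rule may require the 3-cells to carry coherent orientations.

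\begin{lemma}\label{labels}
Given a rule, there is a finite set of local models such that a closed 3-manifold has a modeled triangulation if and only if it has a cellulation $K$ obeying the rule. The triangulation can be chosen with at most $C|K|$ tetrahedra.
\end{lemma}

\begin{proof}
Subdivide barycentrically, and label each vertex by the dimension and label of its cell. The cellulations obeying the rule produce finitely many labeled vertex stars. Each is a join $v*\Lambda_-(v)*\Lambda_+(v)$, where $\Lambda_-$ and $\Lambda_+$ are spheres spanned by the vertices of smaller and larger dimension.

Conversely, suppose that every star of a labeled triangulation is one of these. The interiors of the balls $v*\Lambda_-(v)$ partition the manifold. If $u$ is a vertex of $\Lambda_-(v)$, then the join structure at $u$ gives $u*\Lambda_-(u)\subset\Lambda_-(v)$. So these balls form a cellulation whose barycentric subdivision is the given triangulation, and it obeys the rule.

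The labels are now removed by \cite[Lemma 3.5]{CMP1}. That lemma converts finitely many labeled models into finitely many unlabeled models defining the same manifolds. It does so by replacing each labeled tetrahedron by one of finitely many subdivided tetrahedra, which multiplies size by a bounded factor.
\end{proof}

\section{Branched Manifolds from Blocks}\label{blocksec}

Let $T=\RR^2/\ZZ^2$, with standard basis $e_1,e_2$ of $H_1(T)$. A nonsingular integer matrix $A$ induces a covering $\tau_A:T\to T$. Take finitely many copies $T_v$ of $T$, each with an \emph{incoming} and an \emph{outgoing} side. A \emph{block} is a 3-manifold in which each boundary component is given a finite covering map to some $T_v$ and is assigned to one of its sides. Attaching finitely many blocks by these maps produces a branched manifold $\Wcal$.

\begin{definition}
An \emph{assembly} is a closed 3-manifold cut along tori into \emph{pieces}, each with a finite covering map to a block. The two sides of each cutting torus must induce the same map to the same $T_v$, from opposite sides. The \emph{degree} of the assembly is the sum of the degrees of its pieces.
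\end{definition}

An assembly is the same thing as an immersion into $\Wcal$.

\begin{lemma}\label{blockrule}
Given finitely many blocks, there is a rule obeyed by exactly the assemblies, with cellulations pulled back from the blocks. Their size is at most $C$ times the degree.
\end{lemma}

\begin{proof}
Triangulate each $T_v$, pull back to the boundaries of the blocks, and extend to cellulations of the blocks. Label each 3-cell by an identification with a 3-cell of a block. Around each cell, require the 3-cells to fit either as they do in the interior of a block, or as two half-neighborhoods on opposite sides of a cell of some $T_v$. After cutting along cells of the second kind, the labels define local homeomorphisms to the blocks that preserve boundaries. These are finite coverings by compactness.
\end{proof}

Suppose that $A\in\GL(2,\QQ)$ and that $A$ or $A^{-1}$ is integral. A directed edge from $v$ to $w$ labeled $A$ determines an \emph{edge block} $T\times[0,1]$. Its ends lie on the outgoing side of $T_v$ and the incoming side of $T_w$. The boundary maps are $(\mathrm{id},\tau_A)$ if $A$ is integral, and $(\tau_{A^{-1}},\mathrm{id})$ otherwise. A labeled directed graph thus gives a branched torus bundle over a train track, as in \cite{CMP2}. The \emph{product} along a directed path with labels $A_1,\dots,A_m$ is $A_m\cdots A_1$. The next lemma is a version of \cite[Theorem 3.10]{CMP2} that keeps track of degrees.

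\begin{lemma}\label{paths}
(1) An assembly of edge blocks is a torus bundle. Up to inversion, its monodromy is conjugate in $\GL(2,\QQ)$ to the product along a directed loop. In particular this product has determinant $\pm1$.

(2) Suppose all the partial products $G_0=I,G_1,\dots,G_m$ along a directed path are integral. Then $T\times[0,m]$ is a chain of pieces following the path, with end maps $\mathrm{id}$ and $\tau_{G_m}$. The $i$-th piece has degree $\min(|\det G_{i-1}|,|\det G_i|)$.
\end{lemma}

\begin{proof}
(1) Each piece is a torus times an interval, so the pieces form a cycle. The condition on sides makes the corresponding loop directed. If a piece over an edge labeled $A$ induces $G$ on homology at its first end, then it induces $AG$ at its second end.

(2) Map the $i$-th piece by $\tau_{G_{i-1}}\times\mathrm{id}$ if $A_i$ is integral, and by $\tau_{G_i}\times\mathrm{id}$ otherwise.
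\end{proof}

\section{Sol Manifolds}\label{solsec}

We use the matrices
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad R=SLS,\quad
P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
U_\epsilon=\begin{pmatrix}1&\epsilon\\0&2\end{pmatrix},$$
where $\epsilon\in\{0,1\}$. Let $M_A$ be the torus bundle with monodromy $A$. Let $Y$ be the orientable twisted $I$-bundle over the Klein bottle, with $\bdy Y$ identified with $T$ by a canonical basis as in \cite[Section 4]{CMP2}. The two boundary maps of the double cover $T\times I\to Y$ differ on homology by $P$. Let $N_A$ be the union of two copies of $Y$ glued by $A$.

A manifold that is covered with degree at most two by an Anosov bundle is $\SOL$. By \cite[Section 4 and Theorem 5.2]{CMP2}, every $\SOL$ bundle has the first form below, and every other closed $\SOL$ manifold has the second:
\begin{align}
M_A,&\qquad A=\pm SL^{a_k}\cdots SL^{a_1},&&k\ge1,\label{bundle}\\
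N_A,&\qquad A=S^{\delta}L^{a_k}S\cdots SL^{a_1}S^{\delta'},&&k\ge2.\label{semi}
\end{align}
Here $a_i\ge1$ and $\delta,\delta'\in\{0,1\}$.

\begin{lemma}\label{sollower}
In both cases the manifold satisfies $\Delta\ge c\sum a_i$.
\end{lemma}

\begin{proof}
There is a double cover with monodromy $A^2$ in the first case and $PA^{-1}PA$ in the second. Since $PL^{-1}P=L$ and $PSP=-S$, this is, up to sign, a word in $L,S$ with $2\sum a_i$ letters $L$ and an even number of letters $S$. Hence it is, up to sign, a positive word of length $2\sum a_i$ in $L,R$. That length is its translation length on the Farey tree. Lackenby and Purcell \cite{LP} prove that $\Delta$ of an orientable Anosov bundle is at least a universal multiple of this translation length. Passing to a double cover at most doubles $\Delta$.
\end{proof}

Define a labeled directed graph $\Gamma$ as follows. Start with
$$w_1\xrightarrow{\ I,\,S\ }x'\xrightarrow{\ L\ }y'\xrightarrow{\ S\ }x\xrightarrow{\ L\ }y\xrightarrow{\ I,\,S\ }w_2,$$
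where two labels mean two edges. At each of $x,x'$ add loops $U_0$ and $U_1$. At each of $y,y'$ add a loop $U_0^{-1}$. Finally add edges $S$ and $-S$ from $y$ to $x$. Let $\Gcal$ be the subgraph spanned by $x,y$, and let $\Wcal_\Gcal$ be its branched manifold. Let $\Wcal$ consist of the edge blocks of $\Gamma$ and two copies of $Y$, attached to the unused sides of $T_{w_1}$ and $T_{w_2}$.

A path from $x$ to $y$, or from $x'$ to $y'$, that crosses the edge $L$ once has product
\begin{equation}\label{binary}
U_0^{-j}\,L\,U_{\epsilon_{m-1}}\cdots U_{\epsilon_0}=\begin{pmatrix}1&a\\0&2^{m-j}\end{pmatrix},\qquad a=2^m+\sum_{i<m}\epsilon_i2^i .
\end{equation}

\begin{theorem}\label{solbranched}
The assemblies for $\Wcal_\Gcal$ are exactly the $\SOL$ bundles, and those for $\Wcal$ are exactly the closed $\SOL$ manifolds. The manifolds \eqref{bundle} and \eqref{semi} are assemblies of degree at most $1+3\sum a_i$.
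\end{theorem}

\begin{proof}
Given $a\ge1$, use its binary digits in \eqref{binary} and take $j=m$. The product is $L^a$. All partial products are integral, with determinants $1,2,\dots,2^m,2^m,\dots,2,1$. The corresponding pieces in Lemma \ref{paths}(2) have total degree $3\cdot2^m-2\le3a-2$.

Concatenate these paths using the edges $I,\pm S$. This gives a loop in $\Gcal$ with product \eqref{bundle}, or a path from $w_1$ to $w_2$ with product \eqref{semi}. In both cases Lemma \ref{paths}(2) gives a chain whose end maps are homeomorphisms. Joining its ends, or capping them with copies of $Y$, gives the required assembly and the bound on its degree.

For the converse, consider an assembly $M$. Call a matrix \emph{signed} if its entries are all positive or all negative. If $B,B'$ have the form \eqref{binary}, then $B'SB$ is signed. The product of a signed matrix with a nonsingular non-negative matrix, in either order, is signed. By the Perron--Frobenius theorem, a matrix of determinant $\pm1$ with a signed power has no eigenvalue of modulus one.

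Suppose that $M$ has no piece over $Y$, so that Lemma \ref{paths}(1) applies. The loop cannot stay at one vertex, since its determinant would not be $\pm1$. It therefore lies in $\Gcal$, and its product, based at $x$, is $\pm SB_k\cdots SB_1$ with $k\ge1$ and each $B_i$ as in \eqref{binary}. The square of this matrix is signed. Thus $M$ is an Anosov bundle.

Now suppose that there is a piece over $Y$. The double covers $T\times I$ of the two copies of $Y$, together with two copies of the rest of $\Wcal$, form a double cover of $\Wcal$. Let $\overline M$ be a component of its pullback to $M$. This is a cycle of copies of $T\times I$. It runs alternately forward and backward along directed paths from $w_1$ to $w_2$, and picks up a factor $P$ at each turn. The product along every such path is signed. So the monodromy of $\overline M$ is rationally conjugate to a product of matrices $PB'^{-1}PB$ with $B,B'$ signed. Since
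$$P\begin{pmatrix}p&q\\r&s\end{pmatrix}^{-1}P=\frac1{ps-qr}\begin{pmatrix}s&q\\r&p\end{pmatrix},$$
this product is signed. Hence $\overline M$ is an Anosov bundle and $M$ is $\SOL$.
\end{proof}

Theorem \ref{mainsol} follows from Theorem \ref{solbranched} and Lemmas \ref{labels}, \ref{blockrule} and \ref{sollower}.

\subsection{Scalar Labels}
The labels in \cite{CMP2} are elements of $\GL(2,\ZZ)$ multiplied by $1$ or $2$. The following result, with $r=1$, shows that such labels cannot give linear size. Put $A_n=L^n(RL)^n$. Then $\Delta(M_{A_n})\le Cn$ by Theorem \ref{solbranched}.

\begin{proposition}\label{scalar}
Take a labeled train track in the sense of \cite{CMP2} whose labels are integer multiples of elements of $\GL(2,\ZZ)$, with $r$ primes dividing the multipliers. Triangulate its branched manifold, and suppose that every closed manifold immersing into it is $\SOL$. Then, for $n\ge2$, the triangulation induced by any immersion of $M_{A_n}$ has at least $cn^2/(\log n)^r$ tetrahedra.
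\end{proposition}

\begin{proof}
Let $N$ be the number of tetrahedra, and let the immersion loop cross $p$ edges. For $t\in\ZZ$, let $G_t$ be the map on the homology of the fiber at the start of the $t$-th crossing. After choosing a basis and a direction, $G_{t+p}=G_tA_n$. Also $N\ge c\sum_{t=1}^p|\det G_t|$.

Write $G_t=s_tH_t$, where $s_t$ is a positive integer and the entries of $H_t$ have no common factor. By the hypothesis on labels, $H_{t+1}H_t^{-1}$ lies in a fixed finite subset of $\GL(2,\ZZ)$. Thus $d=|\det H_t|$ and $\Lambda=H_t^{-1}\ZZ^2$ are independent of $t$. The trace of $A_n$ is at least $2^n$, so $p\ge cn$ and
\begin{equation}\label{nd} N\ge cnd.\end{equation}
Moreover $s_t\le CN$, and only the exponents of $r$ primes in $s_t$ vary with $t$. So $s_t$ takes at most $C(\log N)^r$ values.

The lattice $\Lambda$ contains $\ZZ^2$ with index $d$. Choose a basis $v,u$ of it with $v$ parallel to $e_1$. The slopes $x/y$ of the vectors $u+jv$ form an arithmetic progression with gap at most $d$. One eigenvector of $A_n$ has negative slope and the other has slope greater than $n$. Hence the axis of $A_n$ in the Farey tree of $\Lambda$ contains the edge given by the basis $(v,u+jv)$ for at least $n/d-1$ values of $j$.

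The bases $H_t^{-1}(e_1,e_2)$ give an $A_n$-invariant sequence of edges in this tree with bounded jumps. Such a sequence passes within a bounded distance of every edge of the axis. So for each $j$ above there is a $t$ for which $H_t(v,u+jv)$ lies in a fixed finite set of bases of $\ZZ^2$.

Suppose that two values of $j$ give the same basis, the same $s_t$, and the same edge of the track crossed in the same direction. Their times $t,t'$ are distinct, and the path between them closes up to an immersed loop. Its product $H_{t'}H_t^{-1}$ is a unipotent element of $\GL(2,\ZZ)$. By \cite[Theorem 3.10(4)]{CMP2} the bundle with this monodromy immerses, which is a contradiction. Therefore $n/d\le C(\log N)^r$. With \eqref{nd} this gives $N(\log N)^r\ge cn^2$, and the result follows.
\end{proof}

\section{Wires and Languages}\label{wiresec}

A lens space is a chain of edge blocks with a solid torus at each end. The same edge blocks also close up to form torus bundles. This section shows how to exclude such cycles at linear cost.

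Let $D$ be a triangle with vertices $0,1,2$. A \emph{wire} is a subcomplex $D\times J$, where $J$ is either a directed path with at least two edges or a directed cycle. The wire is \emph{open} in the first case and \emph{closed} in the second. Its 3-cells are \emph{prisms}. A \emph{rule with wires} marks some 3-cells as prisms, records their coordinates and directions, and requires them to form disjoint wires. Each prism carries a letter from a finite alphabet, so an open wire spells a word.

A \emph{machine} is a nondeterministic finite automaton with $q\ge0$ stacks. At each step it reads one letter, and on each stack it pushes a symbol, pops a specified symbol, or is idle. It starts with empty stacks, and accepts if it ends in an accepting state with empty stacks. The case $q=0$ gives the regular languages.

\begin{theorem}\label{wirethm}
Given a rule $\Rcal$ with wires and a machine, there is a rule $\Rcal'$ with the following property. A closed 3-manifold has a cellulation $K'$ obeying $\Rcal'$ if and only if it has a cellulation $K$ obeying $\Rcal$ in which every wire is open and spells an accepted word. Given $K$, one can take $|K'|\le C|K|$.
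\end{theorem}

The proof replaces each wire by a ball containing more structure. A \emph{membrane} is a cellulated compact surface $H$, possibly disconnected, in which each boundary edge is either \emph{free} or \emph{attached}. Attached edges are coherently directed and carry letters. Let $F$ and $J$ be the unions of the free and attached edges. The \emph{spin} of $H$ is
$$Z(H)=(\bdy D\times H)\cup(D\times F),\qquad\text{so that}\qquad\bdy Z(H)=\bdy(D\times J).$$
Call $H$ \emph{good} if each component is a disk that meets $J$ in one arc. The spin of such a disk is a solid torus with a 2-handle attached along a longitude, so it is a ball. It can replace an open wire without changing the manifold.

Given a rule $\Scal$ for membranes, define a rule $\Rcal[\Scal]$ describing this replacement. Each 3-cell is \emph{old} or \emph{new}. A new cell records its product structure as a cell of a spin. Around each cell, the new cells must fit as they do in the spin of a neighborhood allowed by $\Scal$, and they meet the old cells along the boundary of the spin. Each square of this boundary records the labeled neighborhoods of the deleted prism and of its two end triangles. These records must agree with adjacent records, and with the visible labels and letters. When the deleted cells are restored from the records, every neighborhood must be allowed by $\Rcal$.

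\begin{lemma}\label{spin}
In a cellulation obeying $\Rcal[\Scal]$, the faces of new cells with $D$-coordinate $0$ form a membrane $H$ obeying $\Scal$. If $H$ is good, then the manifold has a cellulation obeying $\Rcal$ whose wires are the components of $D\times J$.
\end{lemma}

\begin{proof}
By the local product structure, the faces with coordinate $i$ form a membrane $H_i$ obeying $\Scal$. The cells over the three edges of $D$ give isomorphisms $H_0\to H_1\to H_2\to H_0$. The composition fixes each free edge $f$ pointwise, because $D\times f$ is a cell. An automorphism of a connected cellulated surface that fixes a boundary edge pointwise is trivial. So if $H$ is good, the new cells form $Z(H)$. Replace these balls by $D\times J$, labeled according to the records.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wirethm}]
First label each prism by a transition of the machine that reads its letter. Require consecutive transitions to have matching states. Require the initial state at the start of a wire and an accepting state at its end. Call this rule $\Rcal_0$. It remains to exclude closed wires and to check the stacks.

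\medskip\noindent\emph{Step 1: Excluding closed wires.}
For $n\ge2$ construct a membrane $H_n$ from horizontal rows of $n,\lfloor n/2\rfloor,\lfloor n/4\rfloor,\dots,1$ edges. Join consecutive rows by a strip of tiles. Each tile has one top edge, two vertical edges, and two or three bottom edges. The bottom row is attached, with arbitrary letters, and the rest of the boundary is free. This is essentially a piece of B\"or\"oczky's binary tiling of the hyperbolic plane. It is good, has bounded neighborhoods, and has fewer than $n$ tiles. Let $\Scal_1$ list the neighborhoods that occur in these membranes, with labels recording top, bottom, left and right.

In any membrane obeying $\Scal_1$, the horizontal edges form disjoint rows, each an arc or a circle. A row containing a free edge consists of that edge alone. Every other row is the bottom of a strip, whose top is a homeomorphic row with at most half as many edges. Going upward must therefore end at a free edge, so every row is an arc. A row that is not attached is the top of a strip with a longer bottom, so going downward ends at an attached row. Hence the membrane is good.

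By Lemma \ref{spin}, spinning with $\Scal_1$ excludes closed wires from any rule with wires. Replacing each open wire of length $n$ by $Z(H_n)$ shows that nothing else is excluded and that size grows by a bounded factor. This finishes the proof when $q=0$.

\medskip\noindent\emph{Step 2: Membranes for one stack.}
Call a word of stack operations \emph{balanced} if it can be performed starting and ending with an empty stack. For a balanced word of length $n\ge2$, take a convex polygon with vertices $0,\dots,n$. The edge $[i-1,i]$ is attached and carries the $i$-th operation, and $[0,n]$ is free. If the symbol pushed at step $i$ is popped at step $k$, form the cell with vertices $i-1,i,k-1,k$, which is a triangle if $k=i+1$. These cells have disjoint interiors, and each vertex lies in at most two of them. Triangulate the remaining polygons in zigzag fashion. The result has $O(n)$ cells and bounded neighborhoods.

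Direct edges toward their larger vertex. The \emph{top} of a cell is the edge joining its smallest and largest vertices. Its other edges, apart from pushes and pops, are \emph{inner}. Let $\Scal_2$ list the neighborhoods that occur, with all of this recorded. It forces each inner edge to be either an idle attached edge or the top of another cell. It also forces each top to be either free or an inner edge of another cell.

Consider a connected membrane obeying $\Scal_2$, with $m$ two-cells and $f$ free edges. It has $m-f$ interior edges. Every two-cell has at least three sides, so the boundary is not empty. Suppose there is no circle of attached edges. Then $f\ge1$. Since the dual graph is connected, $f=1$ and the dual graph is a tree. So the membrane is good. Induction on the tree shows that the word below each top is balanced, and hence so is the whole attached word.

\medskip\noindent\emph{Step 3: Several stacks.}
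The stacks are checked separately, an idea from Book and Greibach \cite{BG}. Subdivide $D$, leaving $\bdy D$ unchanged, so that its interior contains disjoint triangles $D_0,\dots,D_q$. Subdivide each wire by taking the product. This gives a rule $\Rcal_1$. Since a prism is simply connected, the cellulations obeying $\Rcal_1$ are exactly the subdivisions of those obeying $\Rcal_0$.

For $1\le j\le q$, regard $D_j\times J$ as a wire that spells the operations on stack $j$, and form $\Rcal_1[\Scal_2]$ using these wires. In the resulting rule regard the copies of $D_0\times J$ as the wires, and apply Step 1. This defines $\Rcal'$. Given $K$ and accepting runs on its wires, the constructions above produce $K'$ with $|K'|\le C|K|$.

Conversely, if a manifold obeys $\Rcal'$, then by Step 1 it has a cellulation obeying $\Rcal_1[\Scal_2]$ in which all the $D_0$-wires are open. Let $D^\circ$ be $D$ with the interiors of $D_1,\dots,D_q$ removed. The 3-cells over $D^\circ$ form chains of slabs, each slab being a connected finite cover of $D^\circ$ times an edge. A circle of attached edges in the membrane would run along a cyclic chain of slabs. Such a chain contains a closed $D_0$-wire, which is impossible. By Step 2 the membrane is good and its words are balanced. Lemma \ref{spin} now gives a cellulation obeying $\Rcal_1$, and hence one obeying $\Rcal_0$, in which every wire is open and carries an accepting run.
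\end{proof}

\subsection{Wires in Blocks}
Fix two disjoint triangles in $T$, with vertices numbered in opposite senses. Consider oriented blocks whose boundary maps are homeomorphisms that preserve orientation on incoming sides and reverse it on outgoing sides. A \emph{strand} in a block is an embedded directed prism. Each of its ends lies either in the interior of the block or over one of these triangles. Strands use the first triangle to cross $T_v$ from the incoming side to the outgoing side, and the second to cross back. With this convention, arcs joining the specified triangles can be thickened to strands that respect the numbering.

Choose the cellulations in Lemma \ref{blockrule} so that the strands are disjoint 3-cells. If all blocks meeting a given $T_v$ use the same triangles, then the lifts of the strands in an assembly join to form wires. So Theorem \ref{wirethm} applies to assemblies.

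\section{Negative Curvature}\label{negsec}

Fix $\eta>0$ and give $T\times\RR$ the cusp metric $g_0=\eta^2e^{2t}(dx^2+dy^2)+dt^2$. Consider a family of compact Riemannian 3-manifolds $X^+$ with sectional curvature at most $-1/2$. Each has a boundary collar, possibly empty, with a Riemannian covering $\pi$ onto $T\times[-1,3]$, and the boundary is at $t=-1$. Assume uniform bounds on the curvature and each of its derivatives, and a uniform lower bound on injectivity radius outside $\{t<-1/2\}$. Let $X=X^+\setminus\{t<0\}$.

\begin{proposition}\label{thick}
There are a triangulation of $T$ and a rule for 3-manifolds with boundary, whose labels record a simplicial covering of $T$ by the boundary, such that:

(1) Each $X$ has a cellulation obeying the rule, of size at most $C\vol(X^+)$, whose boundary covering is homotopic to $\pi$.

(2) Each manifold obeying the rule has a negatively curved $C^2$ metric for which the boundary covering extends to a Riemannian covering from a collar onto $T\times[0,1]$.
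\end{proposition}

\begin{proof}
We encode the metric by a map to Euclidean space, and then perturb all these maps so that they land in one 3-complex. Write $B(r)$ for the ball of radius $r$ about $0$ in $\RR^3$.

\medskip\noindent\emph{Encoding.}
Use rescaled normal coordinates at the points of a net. This gives at most $C\vol(X^+)$ charts $\phi_i$ with image $B(4)$, such that the sets $\phi_i^{-1}B(1)$ cover $X^+\setminus\{t<-1/2\}$. The metric and the transition maps have uniformly bounded derivatives. The charts can be colored with a fixed number of colors so that charts of the same color have disjoint domains.

For each color $k$ define $F_k:X^+\to\RR^3$ by cutting off the charts of that color, so that $F_k=\phi_i$ on $\phi_i^{-1}B(3)$. A partition of unity supported in the sets $\phi_i^{-1}B(2)$ gives functions $G_k$, valued in symmetric matrices, such that the metric near $X$ is $\sum_kG_k(dF_k,dF_k)$. Modify $t$ where $t>2$ so that it extends smoothly over $X^+$ and is at least $2$ there. Let $z=(e^{2\pi ix},e^{2\pi iy})\in\mathbb C^2$ where $t\le2$, and cut it off in the rest of the collar. We obtain a map $\Phi=(F,G,z,t)$ to a fixed $\RR^N$, with uniformly bounded derivatives.

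For any map close to $\Phi$, with components given the same names, set $\pi=(z_1/|z_1|,z_2/|z_2|,t)$ where $t\le3/2$, and
\begin{equation}\label{metric}
g=\lambda(t)\,\pi^*g_0+(1-\lambda(t))\sum_kG_k(dF_k,dF_k).
\end{equation}
Here $\lambda$ is a fixed cutoff that is $1$ for $t\le1$ and $0$ for $t\ge3/2$. For $\Phi$ itself this is the given metric. For a perturbation that is small enough in $C^3$, uniformly over the family, $g$ remains negatively curved. Also the set $\{t\ge0\}$ remains isotopic to $X$, and $\pi$ remains a covering on $\{0\le t\le1\}$ in the same homotopy class.

\medskip\noindent\emph{Rounding.}
Perturb $\Phi$ one color at a time, keeping a uniform $C^4$ bound. Fix a $C^4$ semialgebraic function $\xi$ on $\RR^3$ that is $1$ on $B(3/2)$ and $0$ outside $B(2)$. Let $\phi_i$ have color $k$. On $\phi_i^{-1}B(3)$ the current $F_k$ is an embedding close to $\phi_i$, so $\Phi=f_i\circ F_k$ there for some $f_i$. The maps $f_i$ are uniformly $C^4$-bounded on $B(5/2)$. By Arzel\`a--Ascoli and polynomial approximation, there is one finite set of polynomial maps, for the whole family, that contains for each $i$ a map $p_i$ as $C^3$-close to $f_i$ on $B(2)$ as we wish. On $\phi_i^{-1}B(3)$ replace $\Phi$ by
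$$\Phi+\xi(F_k)\bigl(p_i(F_k)-\Phi\bigr).$$
This change is $C^3$-small and has compact support in the chart.

Afterward $\phi_i^{-1}B(1)$ maps into $p_i(B(3/2))$. Each later step moves each image point by one of finitely many continuous semialgebraic maps of $\RR^N$. So, after the last color, every set $\{t\ge0\}$ maps into one compact semialgebraic set $Z$ of dimension 3. Rename the set $\{t\ge0\}$ as $X$.

Finally, on $\{t\le1\}$ use a fixed $C^4$ semialgebraic cutoff in $t$ to scale $F,G$ to zero, and $z_1,z_2$ to unit length, for $t\le1/2$. This changes neither $\pi$ nor $g$. After the corresponding change to $Z$, we may assume that $Z\subset\{t\ge0\}$ and $Z\cap\{t=0\}=T$. The map $\Phi:X\to Z$ is a $C^4$ immersion with uniform bounds. So it is uniformly bi-Lipschitz on balls of a fixed radius $r$.

\medskip\noindent\emph{The rule.}
Triangulate $Z$ finely with $T$ as a subcomplex \cite[Theorem 9.2.1]{BCR}. This triangulation pulls back to $X$, much as in \cite[Section 5]{CMP1}. Indeed, by invariance of domain and compactness, $\Phi$ is a covering over each open 3-simplex. The preimage of the 2-skeleton is nowhere dense, so the closures of the lifts cover $X$. Any two closures that meet lie in an $r$-ball, on which $\Phi$ is injective. So they are simplices meeting in a face. Each $r$-ball contains boundedly many simplices, which gives the bound in (1).

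Label each simplex by its image in $Z$, and let the rule list the neighborhoods that occur. There are finitely many, because $\Phi$ embeds stars. A manifold obeying this rule has a map to $Z\subset\RR^N$ that near each point is a copy of one of the maps $\Phi$. It is thus an immersed $C^4$ submanifold. Formula \eqref{metric} defines a metric on it, and (2) holds because it holds locally.
\end{proof}

\section{Main Theorem for the Other Geometries}\label{mainsec}

By Lemma \ref{labels}, it suffices to construct rules of the sizes stated in Theorem \ref{mainall}. The closed $\mathbb E^3$ manifolds form a finite family that is closed under finite covers, and so do the closed $S^2\times\RR$ manifolds. For these, use the manifolds themselves as blocks.

\subsection{Seifert Manifolds}
The geometry of a closed Seifert manifold is determined by the sign of the Euler characteristic $\chi$ of its base orbifold, and by whether its Euler number $e$ vanishes \cite[Theorem 5.3]{Scott}. Reversing orientation changes the sign of $e$.

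Use two tori, the \emph{spine torus} and the \emph{arm torus}, and the following oriented blocks. Apart from the edge blocks, each is a circle bundle with a section. On its boundary $e_1$ lies in the section and $e_2$ is the fiber.
\begin{itemize}
\item An initial and a final \emph{cap} $D^2\times S^1$, on the incoming and outgoing sides of the spine torus.
\item A \emph{spacer}, which is the edge block $I$ from the spine torus to itself.
\item A \emph{junction}, which is a pair of pants times $S^1$. It meets both sides of the spine torus and the outgoing side of the arm torus.
\item Edge blocks $L^{\pm1},R^{\pm1}$ from the arm torus to itself.
\item Three \emph{tips} on the incoming side of the arm torus. Their bases are a disk, a one-holed torus, and a M\"obius band.
\end{itemize}
Insert strands so that a wire starts in the initial cap, follows the spine, and ends in the final cap. At each junction it travels out to a tip, turns around, and comes back before continuing. The strand in a tip, and the returning strands in the arm edge blocks and in the junction, carry the name of their block. All other strands are blank.

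An \emph{arm} is the disk tip followed by a chain of blocks from $\{L,R\}$ or from $\{L^{-1},R^{-1}\}$. It is a solid torus with meridian $(\alpha,\beta)=Be_1$, where $B$ is the product of the labels, and $\alpha\ge1$. By the Euclidean algorithm, each $\beta/\alpha\in\QQ$ arises from a chain of at most $\|\beta/\alpha\|$ blocks.

Call a word $w$ \emph{admissible} if, ignoring blanks, it describes a sequence of junctions, each carrying either an arm or just one of the other two tips. Assembling these blocks with degree one gives a Seifert manifold $N(w)$, with $e=\sum\beta_i/\alpha_i$ under a suitable sign convention. Every closed oriented Seifert manifold $M$ arises in this way from $O(\kappa(M))$ blocks.

In a general assembly, different wires can spell different words. The next lemma shows that this does no harm.

\begin{lemma}\label{average}
Suppose the wires of an assembly $M$ are open and spell admissible words $w_1,\dots,w_m$. Then $m\ge1$, and $M$ is an oriented Seifert manifold. For some positive integer $\nu$,
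$$\chi(M)=\frac1\nu\sum_j\chi(N(w_j)),\qquad e(M)=\frac1{\nu^2}\sum_je(N(w_j)).$$
\end{lemma}

\begin{proof}
Every piece meets a wire. So the arm edge pieces form no cycles. By admissibility, each maximal chain of them begins at a cover of the disk tip, and together with it covers an arm. Hence $M$ is a union of finite covers of \emph{parts}, by which we mean caps, spacers, junctions, arms, and the other two tips.

Each part is Seifert fibered, with boundary fibers parallel to $e_2$. These fibrations lift to a fibration of $M$. A generic fiber maps with a degree $\nu$ that agrees on adjacent pieces, so $\nu$ is constant.

Give each part a connection that is the standard flat one near the boundary, and is flat everywhere unless the part is an arm. Define $e$ of the part to be the normalized integral of its curvature. Both $\chi$ and $e$ add under gluing, and both vanish on spacers. A cover of degree $d$ has degree $d/\nu$ on the base. It therefore multiplies $\chi$ by $d/\nu$ and $e$ by $d/\nu^2$. It also contains $d$ lifts of each strand, so it accounts for exactly $d$ occurrences of that part among the $N(w_j)$. Summing gives the formulas.
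\end{proof}

Now suppose a machine accepts only admissible words, all with the same sign of $\chi$, and either all with $e=0$ or all with $e>0$. By Lemma \ref{average}, the rule given by Theorem \ref{wirethm} is obeyed only by manifolds with the corresponding geometry. It remains to choose machines that accept a short word for each manifold.

\medskip\noindent\emph{Spherical manifolds.}
Up to orientation, each spherical manifold has one of the following descriptions over $S^2$:
\begin{itemize}
\item a lens space, with one invariant $\beta/\alpha\ge1$;
\item a prism manifold, with invariants $1/2,-1/2$ and $\beta/\alpha>0$;
\item one of finitely many lists with cone orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ and with $0<e\le1$, followed by an integer $b\ge0$.
\end{itemize}
Represent $b$ by the arm $R^b$. Accept the fixed lists followed by such an arm. Also accept any arm with $\beta>0$, either alone or preceded by fixed arms for $1/2,-1/2$. This is a regular language, and all its words have $\chi>0$ and $e>0$. Lackenby and Purcell \cite{LP} prove that $\Delta\ge c\|\beta/\alpha\|$ in the first two cases, and that $\Delta\ge c|e|$ in the third. So the size is $O(\Delta)$.

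\medskip\noindent\emph{Nil manifolds.}
There are finitely many Euclidean base orbifolds. Up to orientation, each $\NIL$ manifold is therefore given by one of finitely many words with $\chi=0$ and $0<e\le1$, followed by an arm $R^b$. This is a regular language, and the size is $O(1+|e|)$.

It remains to check that $\Delta\ge c|e|$. A cover of degree at most 6 is a circle bundle $E$ over $T$ with Euler number $\pm m$, where $m\ge|e|$. Cha \cite{Cha} proves that $|\rho^{(2)}(E,\varphi)|\le C\Delta(E)$ for every homomorphism $\varphi$ from $\pi_1E$. He also computes $\rho^{(2)}(L(m,1),\mathrm{id})=m/3+2/(3m)-1$.

Up to orientation, $E$ is $(0,0,m)$ surgery on the Borromean rings. Attach $0$-framed 2-handles along the meridians of the first two components. This gives a cobordism to $\pm L(m,1)$ over which the homomorphism to $\ZZ/m$ extends. The two $\rho$-invariants differ by the $L^2$-signature of the cobordism minus its signature. Each of these has absolute value at most 2. Hence $\Delta(E)\ge cm$. This completes the proof of Theorem \ref{mainall}(a).

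\medskip\noindent\emph{Hyperbolic base.}
Replacing each $\alpha_i$ by $\min(\alpha_i,7)$ does not change the sign of $\chi$. Indeed, the only bases with $\chi\ge0$ and a cone point of order 7 are $S^2(7,k)$ with $k\ge1$, $S^2(2,2,7)$ and $\RR P^2(7)$. These have $\chi>0$, and still do when orders equal to 7 are increased.

A finite automaton can track $\min(\alpha,7)$ and $\min(|\beta|,7)$ along an arm. It can also track the decreasing partial sums for the truncated $\chi$ until they become negative. So the admissible words with $\chi<0$ form a regular language. Theorem \ref{wirethm} and the first formula of Lemma \ref{average} give the second assertion of Theorem \ref{mainall}(b).

For (c) the machine must also test whether $e=0$, or whether $e>0$. Given a word of length $n$, multiply the matrices in each arm in pairs, then in pairs of pairs, and so on. Then add the fractions $\beta_i/\alpha_i$ in the same way, without cancelling. There are $O(\log n)$ rounds, and the integers in each round have $O(n)$ bits in total. A multitape Turing machine can multiply $n$-bit integers in $O(n\log n)$ steps \cite{HH}, so it finds the sign of $e$ in $O(n\log^2n)$ steps.

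Two stacks simulate one tape with constant slowdown. Our machine stores the non-blank letters, runs this computation while reading blanks at the end of the word, and then empties its stacks. Inserting $O(n\log^2n)$ spacers before the final cap supplies the blanks. This proves Theorem \ref{mainall}(c).

\subsection{Hyperbolic Manifolds}
Let $M$ be closed, orientable and hyperbolic. Call a Margulis tube \emph{deep} if its radius $\rho$ is at least a constant $\rho_0$, chosen below. The cores of the other tubes have length bounded below in terms of $\rho_0$; see \cite{Meyerhoff}.

In a deep tube $V$, let $r$ be the distance from the core and put $t=r-\rho+4$. On $-1\le t\le4$ the metric differs from $dt^2+e^{2t}h$ by $O(e^{-2\rho})$, with all derivatives. Here $h$ is the flat metric on $\bdy V$ with lengths scaled by $e^{-4}$. Let $u,w\in\RR^2$ be the basis of shortest curves for $h$, with $|u|\le|w|$. Choose signs so that the meridian is $\alpha u+\beta w$ with $\alpha,\beta\ge0$.

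The angle between $u$ and $w$ lies in $[\pi/3,2\pi/3]$. Also $c\le|u|\le C$, because the meridian is long and the injectivity radius of $M$ along $\bdy V$ is fixed. Choose $j\ge0$ with $|u|\le2^{-j}|w|<2|u|$. Round $u$ and $2^{-j}w$ to the nearest points of $\eta\ZZ^2$, and let these be the columns of $\eta Q$. For small $\eta$, the matrix $Q$ lies in a fixed finite set $\mathcal Q$ of nonsingular integer matrices. The rounding is effected by a linear map within $O(\eta)$ of the identity.

Fix $\eta$ small. If $\rho_0$ is large, interpolation on $3\le t\le4$ changes the metric so that its curvature stays at most $-1/2$ and $\{-1\le t\le3\}$ is a Riemannian cover of $(T\times[-1,3],g_0)$. This cover corresponds to the lattice $QU_0^j\ZZ^2$, and the meridian maps to $Q(\alpha,2^j\beta)$.

Choose $m_0\ge2$ so that $\eta|Qx|>2\pi$ whenever $Q\in\mathcal Q$ and some entry of $x$ is at least $m_0$. The meridian of $\bdy V$ has length $2\pi\sinh\rho$. So we can now fix $\rho_0$ large enough that $\max(\alpha,2^j\beta)\ge m_0$ for every deep tube. Removing $\{t<-1\}$ from the deep tubes gives a family $X^+$ to which Proposition \ref{thick} applies, with $\vol(X^+)\le C\vol(M)$.

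The solid tori are made from blocks. For a non-negative integer vector $x$, let $[x]$ be obtained by replacing entries greater than $m_0$ by $m_0$. Then $[A[x]]=[Ax]$ for each non-negative integer matrix $A$. Form a graph with vertices $a_x,b_x$ for $x\in\{0,\dots,m_0\}^2$, one further vertex $o$, and edges
$$a_x\xrightarrow{\ A\ }a_{[Ax]}\quad(A=L,R),\qquad
a_x\xrightarrow{\ I\ }b_x,\qquad
b_x\xrightarrow{\ U_0\ }b_{[U_0x]},\qquad
b_x\xrightarrow{\ Q\ }o\quad(Q\in\mathcal Q).$$
Edges of the last kind are included only when some entry of $x$ equals $m_0$. For $i=1,2$, put a solid torus with meridian $e_i$ on the incoming side at $a_{e_i}$. Run a wire from each solid torus through the blocks $L,R$, ending in the block $I$. On the outgoing side at $o$ use the rule of Proposition \ref{thick}, joining half-neighborhoods as in Lemma \ref{blockrule}. Require orientability, and exclude closed wires by Theorem \ref{wirethm}.

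Every closed orientable hyperbolic $M$ obeys this rule. For a deep tube, use at most $\|\beta/\alpha\|$ edges $L,R$ to reach the meridian $(\alpha,\beta)$, followed by $I$, then $j$ edges $U_0$, and then $Q$. By Lemma \ref{paths}(2), this gives a solid torus whose boundary is the required cover of $T$, with the required meridian. Its degree is $O(\|\beta/\alpha\|+2^j)$. Now $2^j$ is at most a constant times the volume of the collar in that tube, and the collars are disjoint. With Proposition \ref{thick}(1), the total size is $O(\kappa(M))$.

Conversely, suppose a closed manifold obeys the rule. It has no cycle of pieces over the vertices $a_x$, since the wires are open. It has none over the vertices $b_x$, by the determinant condition in Lemma \ref{paths}(1). So it is obtained from a manifold as in Proposition \ref{thick}(2) by filling each boundary torus with a chain of pieces that starts at a solid torus. The vertices along the chain record the truncated image of the meridian. By the choice of $m_0$, every filling slope has length greater than $2\pi$.

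The Gromov--Thurston construction \cite{BH} extends a cusp metric across a solid torus, with negative curvature, whenever the meridian has length greater than $2\pi$. The closed manifold therefore has a negatively curved $C^2$ metric, and hence a smooth one. It is hyperbolic by Perelman's geometrization theorem. This completes the proof of Theorem \ref{mainall}. \qed

\medskip
The logarithms in Theorem \ref{mainall}(c) come only from finding the sign of a sum of continued fractions. A nondeterministic linear-time multitape algorithm for that problem would remove them, with no change to the topology. We do not know whether they can be removed.

\end{document}
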